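\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of H\"older continuity for a drift-diffusion equation with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Silvestre and Vicol that the system
\[
\partial_t u + b\cdot\nabla u-\Delta u=\nabla P,\qquad \dv u=0
\]
propagates H\"older continuity of every order $\alpha\in(0,1)$ when the divergence-free drift $b$ belongs to a critical space $L^{2/(1+\beta)}_tM^\beta_x$, with $-1<\beta\le1$. We measure the H\"older seminorm with the heat semigroup, and follow the smoothed solution along the flow of the averaged drift. The diffusion then cancels identically, and a single Gaussian estimate controls both the advection and the pressure. The proof uses no singular integral estimates, and it treats Morrey, $BMO$, H\"older and Lipschitz drifts at once.
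\end{abstract}

\section{Introduction}

How rough may a divergence-free vector field $b$ be, if the solutions of $\partial_tu+b\cdot\nabla u-\Delta u=0$ are to remain H\"older continuous? Parabolic rescaling replaces $b$ by $rb(rx,r^2t)$, and a norm of $b$ which is unaffected by this operation is called critical. For the scalar equation, the methods of De Giorgi, Nash and Moser give H\"older continuity, with a small exponent, under critical assumptions as weak as $b\in L^\infty_tBMO^{-1}_x$ \cite{FV,SSSZ}. These methods do not carry over to the system
\begin{equation}\label{e:system}
\partial_t u+b\cdot\nabla u-\Delta u=\nabla P,\qquad \dv u=0,\qquad u(\cdot,0)=u_0
\end{equation}
on $\R^n\times[0,T]$, $n\ge2$, in which the pressure couples the components of $u$ nonlocally. Silvestre and Vicol \cite{SV} proved that \eqref{e:system} nevertheless propagates $C^\alpha$ regularity, for every $\alpha\in(0,1)$ and for a whole scale of critical drifts. The purpose of this paper is to give a simpler proof of their theorem.

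We write $[v]_\theta=\sup_{x\ne y}|v(x)-v(y)|/|x-y|^\theta$ for $\theta\in[0,1]$. Let $\bar b(x,r,t)$ be the mean of $b(\cdot,t)$ on $B_r(x)$, and let
\[
\omega(r,t)=\sup_{x\in\R^n}\frac1{|B_r|}\int_{B_r(x)}|b(y,t)-\bar b(x,r,t)|\dd y .
\]
The assumption on the drift is that, for almost every $t$,
\begin{equation}\label{e:critical}
\omega(r,t)\le g(t)\,r^\beta\quad\text{for all }r>0,\qquad g\in L^p(0,T),\qquad p=\frac2{1+\beta}.
\end{equation}
The space $M^\beta$ of \cite{SV} is a Morrey space for $\beta<0$, $BMO$ for $\beta=0$, and the H\"older or Lipschitz class for $\beta>0$. Its seminorm is $\sup_{x,r}r^{-n-\beta}\int_{B_r(x)}|b-c|$, where $c$ is respectively $0$, the mean of $b$, or $b(x)$. Since $\int_{B_r(x)}|b-\bar b|\le2\int_{B_r(x)}|b-c|$ for every constant $c$, each $b\in L^p_tM^\beta_x$ satisfies \eqref{e:critical} with $g(t)=2|B_1|^{-1}[b(\cdot,t)]_{M^\beta}$.

\begin{thm}[{\cite[Theorem 1.1]{SV}}]\label{t:main}
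Let $\alpha\in(0,1)$ and $\beta\in(-1,1]$. Let $b\in L^1_{loc}(\R^n\times[0,T])$ and $u_0$ be divergence-free, and suppose that \eqref{e:critical} holds and $[u_0]_\alpha<\infty$. Then \eqref{e:system} has a weak solution such that
\[
[u(\cdot,t)]_\alpha\le C\exp\Big(C\int_0^Tg(s)^p\dd s\Big)[u_0]_\alpha\qquad\text{for all }t\in[0,T],
\]
where $C=C(n,\alpha,\beta)$. If $u_0$ is bounded, and either $\beta<1$ or $b\in L^1_tL^1_{uloc}$, then $u$ is bounded.
\end{thm}

\begin{remark}
Here $\|v\|_{L^1_{uloc}}=\sup_x\|v\|_{L^1(B_1(x))}$. In \cite{SV} weak solutions are bounded by definition, and $b\in L^1_tL^1_{uloc}$ is taken to be part of the hypothesis (see the proof of Proposition 2.3 there). Theorem \ref{t:main} covers this setting, and also allows drifts and data which grow at infinity. For an unbounded Lipschitz drift the H\"older estimate holds, but a bounded solution need not exist (Proposition \ref{p:unbounded}).
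\end{remark}

The exponent $\beta$ can be removed from the problem at the outset. For every $\delta>0$, Young's inequality gives
\begin{equation}\label{e:young}
g\,r^\beta=(\delta/r)^{1-1/p}\,(\delta^{1-p}g^p\,r)^{1/p}\le\frac\delta r+\delta^{1-p}g^p\,r .
\end{equation}
It is therefore enough to prove the following statement.

\begin{thm}\label{t:general}
Let $\alpha\in(0,1)$. There are $\delta,C>0$, depending only on $n$ and $\alpha$, with the following property. Let $b\in L^1_{loc}(\R^n\times[0,T])$ and $u_0$ be divergence-free, with $[u_0]_\alpha<\infty$ and
\begin{equation}\label{e:h}
\omega(r,t)\le\frac\delta r+h(t)\,r\quad\text{for all }r>0,\qquad 0\le h\in L^1(0,T).
\end{equation}
Then \eqref{e:system} has a weak solution with $[u(\cdot,t)]_\alpha\le C\exp(C\|h\|_{L^1})[u_0]_\alpha$ for all $t\in[0,T]$. This solution is bounded if $u_0$ is bounded and, for some $\gamma\in[0,1)$,
\begin{equation}\label{e:m}
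\omega(r,t)\le m(t)\,r^\gamma\quad\text{for all }r\ge1,\qquad m\in L^1(0,T).
\end{equation}
\end{thm}

\begin{remark}
As in \cite{SV}, the constant in Theorem \ref{t:main} depends on $b$ only through its critical norm: $\delta$ is fixed, and \eqref{e:young} asks for no smallness of $g$. If \eqref{e:critical} is known only for $r<1$, then \eqref{e:chain} below gives $\omega(r,t)\le Cr\,\omega(1/2,t)$ for $r\ge1$, and Theorem \ref{t:general} applies with $h=\delta^{1-p}g^p+Cg$.
\end{remark}

The proof in \cite{SV} considers the first time at which a quadratic Campanato average of $u$ touches a barrier. It needs a functional inequality to show that the dissipation is strictly negative at that time. The pressure is then estimated through the H\"older bounds and the decay of Riesz transforms, separately for $\beta<0$, $\beta=0$ and $\beta>0$. We know of no other proof of the full theorem. Miao and Xue \cite{MX} used a method of maximum principle type to treat $L^2$ data. Ibdah \cite{I1} used pointwise moduli of continuity to propagate Lipschitz bounds when $0<\beta<1$ and $g$ is nondecreasing, and he has recently constructed fundamental solutions for subcritical drifts \cite{I2}.

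The idea of our proof is as follows. The seminorm $[u(\cdot,t)]_\alpha$ is comparable to the supremum of $r^{1-\alpha}|\nabla e^{r^2\Delta}u(x,t)|$. We differentiate $\nabla e^{(r^2+t-s)\Delta}u(\cdot,s)$ in $s$, along a curve which moves with the mean of $b$ at scale $(r^2+t-s)^{1/2}$. The Laplacian drops out, so there is no dissipative term to estimate. The advection term is a Gaussian average of a product of two increments, and the pressure term is an integral, over larger scales, of derivatives of the same average. Gr\"onwall's inequality concludes the argument.

The ingredients are known, and our contribution is to combine them. The description of H\"older spaces by the heat semigroup is classical \cite{T}. Moving the center with a local mean of the drift is a device of Caffarelli and Vasseur \cite{CV} and of Kiselev and Nazarov \cite{KN}, who also test the solution against functions evolving backwards in time. Heat kernels are frozen along a flow in the Schauder estimates of \cite{KP,CMP}. The subtraction of constants from both $b$ and $u$ is taken from \cite{SV}; compare \cite{CET,Is} for the Euler equations. Inequality \eqref{e:young} is the optimization in $r$ which ends the proof in \cite{SV}, and \eqref{e:h} is close in spirit to the splitting at the dissipation wavenumber of Cheskidov and Shvydkoy \cite{CS}.

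Section \ref{s:prelim} contains the approximation argument and the characterization of $C^\alpha$. The estimate itself is proved in Section \ref{s:evolution}. Section \ref{s:endpoint}, which is not needed for Theorem \ref{t:main}, discusses the two ends of the range of $\beta$.

\section{Preliminaries}\label{s:prelim}

Let $S_r=e^{r^2\Delta}$ be the heat semigroup at length scale $r$. Then $\partial_rS_r=2r\Delta S_r$, and the formula for the heat kernel gives
\begin{equation}\label{e:gauss}
|\nabla^kS_rv(x)|\le C_k\,r^{-k}\int_{\R^n}|v(x+ry)|\,e^{-|y|^2/8}\dd y,\qquad k\ge0 .
\end{equation}
We sum over repeated indices, and write $(b\otimes u)_{ij}=b_iu_j$ and $(\dv F)_j=\partial_iF_{ij}$.

\begin{defn}[\bf Weak solutions]
A locally bounded field $u$ on $\R^n\times[0,T]$ is a weak solution of \eqref{e:system} if, for every $t\in[0,T]$, the field $u(\cdot,t)$ is divergence-free and
\begin{equation}\label{e:weak}
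\int u(x,t)\cdot\varphi(x,t)\dd x-\int u_0(x)\cdot\varphi(x,0)\dd x=\int_0^t\!\!\int u\cdot(\partial_s\varphi+b\cdot\nabla\varphi+\Delta\varphi)\dd x\dd s
\end{equation}
for all divergence-free $\varphi\in C^\infty_c(\R^n\times[0,T])$.
\end{defn}

We call a field \emph{regular} if it belongs to $C([0,T];C^k_b(\R^n))$ for every $k$. For regular divergence-free $b$ and $u_0$, the usual construction gives a \emph{classical solution}, by which we mean that $u$, $\partial_tu$ and $\nabla P$ are regular, and that $S_r\nabla P\to0$ as $r\to\infty$. Indeed, for regular $F$ the field $QF=-\int_0^\infty\nabla\partial_i\partial_je^{\tau\Delta}F_{ij}\dd\tau$ is a regular gradient, it has the same divergence as $\dv F$, and $\|S_rQF\|_\infty\le Cr^{-1}\|F\|_\infty$ by \eqref{e:gauss}. Hence the Picard iteration for
\[
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}(Q-\dv)(b\otimes u)(s)\dd s
\]
contracts in each norm $\sup_te^{-\lambda t}\|u(t)\|_{C^k_b}$, for $\lambda$ large, and we take $\nabla P=Q(b\otimes u)$.

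\begin{prop}\label{p:reduction}
Theorem \ref{t:general} follows once its conclusions are known for classical solutions with regular $b$ and $u_0$, with $\|u\|_\infty$ controlled in terms of $n,\alpha,\gamma$ and bounds for $\|u_0\|_\infty$, $[u_0]_\alpha$, $\|h\|_{L^1}$, $\|m\|_{L^1}$.
\end{prop}

\begin{proof}
\emph{Truncation.} This step can be skipped in the setting of \cite{SV}, where $u_0$ is bounded and $b\in L^1_tL^1_{uloc}$. Fix $\sigma\in C_c^\infty(\R)$ with $\sigma(s)=s$ on $[-1,1]$. For $R\in\mathbb N$ and a continuous divergence-free field $v$, let $\Phi(x)=(R\sigma(x_j/R))_{j=1}^n$ and consider the Piola transform
\[
(\Pi_Rv)_i(x)=v_i(0)+\big(v_i(\Phi(x))-v_i(0)\big)\prod_{j\ne i}\sigma'(x_j/R).
\]
It equals $v$ on $B_R$. Its divergence is $(\dv v)(\Phi(x))\prod_j\sigma'(x_j/R)=0$ (mollify $v$ if it is not $C^1$). For $\theta\in(0,1]$ we have $|\Pi_Rv-v(0)|\le CR^\theta[v]_\theta$, and so $[\Pi_Rv]_\theta\le C[v]_\theta$ by the product rule. Also $\|\Pi_Rv\|_\infty\le C\|v\|_\infty$.

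We replace $u_0$ by the bounded field $\Pi_Ru_0$. We replace $b$ by $b-v+\Pi_Rv$, where now $v$ is the spatial mollification of $b$ at scale $R$. Neither field changes on $B_R$. Since $|v-\bar b(\cdot,R,t)|+R|\nabla v|\le C\omega(R,t)$, the new drift lies in $L^1_tL^1_{uloc}$. Mollification does not increase $\omega$, which is a translation invariant seminorm of $b$. Hence the oscillation of the new drift at scale $r$ is at most
\[
2\omega(r,t)+C\omega(R,t)\min\{1,r/R\}.
\]
Thus \eqref{e:h} and \eqref{e:m} persist, with $2\delta$, $C(h+\delta R^{-2})$ and $Cm$ in place of $\delta$, $h$ and $m$.

\emph{Mollification.} Extend the drift by zero in time, mollify it in space and time, and mollify the datum. This replaces $h$ and $m$ by their mollifications. We obtain regular divergence-free fields such that $b^R\to b$ in $L^1_{loc}$ and $u^R_0\to u_0$ locally uniformly as $R\to\infty$. Take for $\delta$ half of the value which works for classical solutions. Then, for large $R$, the classical solutions $u^R$ satisfy the asserted bounds uniformly in $R$.

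\emph{Passage to the limit.} Subtract from $u^R$ the function $c^R(t)=S_1u^R(0,t)-S_1u_0^R(0)$. This does not affect \eqref{e:weak}, because $\int\varphi\dd x=\int b^R\cdot\nabla\varphi\dd x=0$. It preserves the H\"older bound, and uniform boundedness when that holds. Now $S_1u^R(0,t)=S_1u^R_0(0)$, so that $|u^R(x,t)|\le K(1+|x|^\alpha)$ with $K$ independent of $R$ and $t$. By the Arzel\`a--Ascoli theorem, a subsequence of $u^R(\cdot,t)$ converges locally uniformly for all rational $t$. For divergence-free $\varphi\in C^\infty_c(\R^n)$, the functions $t\mapsto\int u^R\cdot\varphi\dd x$ are equicontinuous by \eqref{e:weak}, and so they converge for all $t$. Consequently, for any $t$, the difference of two limit points of $u^R(\cdot,t)$ is curl-free and divergence-free, hence harmonic. It is constant by Liouville's theorem, and zero by the normalization. Thus $u^R(\cdot,t)$ converges for every $t$. The limit inherits the bounds, and satisfies \eqref{e:weak} by dominated convergence.
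\end{proof}

We also recall the following classical fact, together with its proof.

\begin{lemma}[\bf Heat characterization of H\"older spaces]\label{l:heat}
Let $\alpha\in(0,1)$, let $v$ be bounded and continuous, and set $N=\sup_{r>0}r^{1-\alpha}\|\nabla S_rv\|_\infty$. Then $C^{-1}N\le[v]_\alpha\le CN$ and $\|v-S_rv\|_\infty\le CNr^\alpha$, where $C=C(n,\alpha)$.
\end{lemma}

\begin{proof}
Applying \eqref{e:gauss} to $v-v(x)$ gives $N\le C[v]_\alpha$. Next, $\partial_rS_rv=2r\dv S_{r/\sqrt2}\nabla S_{r/\sqrt2}v$ is bounded by $CNr^{\alpha-1}$, so $\|v-S_rv\|_\infty\le CNr^\alpha$. Therefore $|v(x)-v(y)|\le CNr^\alpha+Nr^{\alpha-1}|x-y|$, and we take $r=|x-y|$.
\end{proof}

\section{Evolution of the smoothed solution}\label{s:evolution}

In this section $b$ is regular and $u$ is a classical solution. The next two lemmas concern a fixed time, which we omit from the notation. They hold for all $x\in\R^n$, $r>0$, $\theta\in[0,1)$ and integers $k\ge0$, with $C=C(n,k)$.

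\begin{lemma}[\bf The advection term]\label{l:advection}
Let $c$ be the constant vector $\bar b(x,r)$. Then
\[
\big|\nabla^kS_r\big((b-c)\cdot\nabla u\big)(x)\big|\le C\,[u]_\theta\,r^{\theta-k-1}\omega(r).
\]
\end{lemma}

\begin{proof}
Since $\dv b=0$, we have $(b-c)\cdot\nabla u=\dv\big((b-c)\otimes(u-u(x))\big)$. By \eqref{e:gauss}, the left side is at most
\[
C\,[u]_\theta\,r^{\theta-k-1}\int_{\R^n}|b(x+ry)-c|\,|y|^\theta e^{-|y|^2/8}\dd y .
\]
Two balls of radius $r$ with centers at most $r$ apart contain a common ball of radius $r/2$, so the means of $b$ on them differ by at most $2^{n+1}\omega(r)$. Going from $x$ to $x+rz$ in at most $1+|z|$ such steps, we get
\begin{equation}\label{e:chain}
\int_{B_1(z)}|b(x+ry)-\bar b(x,r)|\dd y\le C(1+|z|)\,\omega(r).
\end{equation}
The balls $B_1(z)$ with $z\in n^{-1/2}\mathbb Z^n$ cover $\R^n$. Hence the Gaussian integral above is at most $C\omega(r)\sum_z(1+|z|)^2e^{-|z|^2/16}\le C\omega(r)$.
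\end{proof}

\begin{lemma}[\bf The pressure term]\label{l:pressure}
We have
\[
|\nabla^kS_r\nabla P(x)|\le C\,[u]_\theta\int_r^\infty\lambda^{\theta-k-2}\omega(\lambda)\dd\lambda .
\]
\end{lemma}

\begin{proof}
Since $\dv u=0$, the equation gives $\Delta P=\dv((b-c)\cdot\nabla u)$ for every constant vector $c$. Therefore
\[
\partial_\lambda\nabla^kS_\lambda\nabla P(x)=2\lambda\,\nabla^{k+1}\dv S_\lambda\big((b-c)\cdot\nabla u\big)(x).
\]
For each $\lambda$ we choose $c=\bar b(x,\lambda)$. Lemma \ref{l:advection}, with $k+2$ derivatives, bounds the right side by $C[u]_\theta\lambda^{\theta-k-2}\omega(\lambda)$. Since $\nabla^kS_\lambda\nabla P\to0$ as $\lambda\to\infty$, it remains to integrate over $\lambda>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
By Proposition \ref{p:reduction} we may work with a classical solution, so that $f(t)=\sup_{s\le t}[u(\cdot,s)]_\alpha$ is finite. Fix $x$, $t$ and $r$. For $s\in[0,t]$ let
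\[
\rho=\rho(s)=(r^2+t-s)^{1/2},\qquad X'(s)=\bar b(X(s),\rho(s),s),\qquad X(t)=x .
\]
The curve $X$ exists because $\bar b$ is bounded, continuous, and Lipschitz in space. We have $\partial_s(S_\rho u)=S_\rho(\partial_su-\Delta u)=S_\rho(\nabla P-b\cdot\nabla u)$, and hence
\begin{equation}\label{e:identity}
\frac{\mathrm d}{\mathrm ds}\Big[\nabla^kS_\rho u(X(s),s)\Big]=\nabla^kS_\rho\Big(\nabla P-(b-X'(s))\cdot\nabla u\Big)(X(s),s).
\end{equation}
Take $k=1$. By the two lemmas with $\theta=\alpha$, and then by \eqref{e:h} and $\alpha<1$, the right side has size at most
\[
Cf(s)\Big(\rho^{\alpha-2}\omega(\rho,s)+\int_\rho^\infty\lambda^{\alpha-3}\omega(\lambda,s)\dd\lambda\Big)\le Cf(s)\big(\delta\rho^{\alpha-3}+h(s)\rho^{\alpha-1}\big).
\]
We integrate over $[0,t]$, using $\rho\ge r$ and $\int_0^t\rho^{\alpha-3}\dd s\le\frac2{1-\alpha}r^{\alpha-1}$, and we bound the term at $s=0$ by Lemma \ref{l:heat}. This gives
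\[
r^{1-\alpha}|\nabla S_ru(x,t)|\le C\Big([u_0]_\alpha+\delta f(t)+\int_0^th(s)f(s)\dd s\Big).
\]
The right side is independent of $x$ and $r$, and nondecreasing in $t$. By Lemma \ref{l:heat},
\[
f(t)\le C_0\Big([u_0]_\alpha+\delta f(t)+\int_0^th(s)f(s)\dd s\Big),\qquad C_0=C_0(n,\alpha).
\]
If $\delta\le1/(2C_0)$, the middle term is absorbed, and Gr\"onwall's inequality yields
\[
f(t)\le2C_0\exp\Big(2C_0\int_0^th(s)\dd s\Big)[u_0]_\alpha .
\]

Now assume \eqref{e:m} as well, and use \eqref{e:identity} with $k=0$ and $r=1$. Since $\rho\ge1$ and $\gamma<1$, the two lemmas with $\theta=0$ bound its right side by $C_\gamma m(s)\|u(\cdot,s)\|_\infty$. As $\|u-S_1u\|_\infty\le Cf(T)$, we obtain
\[
\|u(\cdot,t)\|_\infty\le\|u_0\|_\infty+Cf(T)+C_\gamma\int_0^tm(s)\|u(\cdot,s)\|_\infty\dd s,
\]
and Gr\"onwall's inequality bounds $u$ as required in Proposition \ref{p:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
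By \eqref{e:young}, condition \eqref{e:h} holds with $h=\delta^{1-p}g^p$. If $\beta<1$, then \eqref{e:m} holds with $\gamma=\max\{\beta,0\}$ and $m=g$. If $b\in L^1_tL^1_{uloc}$, it holds with $\gamma=0$ and $m(t)=C\|b(\cdot,t)\|_{L^1_{uloc}}$. Theorem \ref{t:general} now gives all the assertions.
\end{proof}

\begin{remark}
Subtracting $c^R(t)$ in Proposition \ref{p:reduction} changes the pressure by a linear function of $x$. When $u_0$ is bounded and \eqref{e:m} holds, this can be undone. Indeed, the two lemmas with $k=\theta=0$ and $r=1$ give $|\dot c^R(t)|\le C_\gamma\big(1+m^R(t)+|\bar b^R(0,1,t)|\big)\|u^R\|_\infty$, where $m^R$ is the function in \eqref{e:m} for $b^R$. By Helly's theorem a subsequence of $c^R$ converges at every time. So $u$ may be taken to be a limit of the classical solutions themselves.
\end{remark}

\section{The endpoint cases $\beta=\pm1$}\label{s:endpoint}

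For $\beta=-1$, Silvestre and Vicol assume that the drift is small below a time-dependent scale, and give a separate argument. Their result is also contained in Theorem \ref{t:general}.

\begin{thm}[{\cite[Theorem 4.1]{SV}}]
Let $\alpha\in(0,1)$. There is $\varepsilon=\varepsilon(n,\alpha)>0$ with the following property. Let $b$ be divergence-free, and suppose that $r\int_{B_1}|b(x+ry,t)|\dd y$ is at most $B$ for all $x,r,t$, and at most $\varepsilon$ when $r<r_*(t)$, where $r_*^{-2}\in L^1(0,T)$. Then, for every bounded divergence-free $u_0$ with $[u_0]_\alpha<\infty$, there is a bounded weak solution with $\sup_t[u(\cdot,t)]_\alpha<\infty$.
\end{thm}

\begin{proof}
We have $\omega(r,t)\le2|B_1|^{-1}\big(\varepsilon/r+Br_*(t)^{-2}r\big)$, which is \eqref{e:h} for small $\varepsilon$. Condition \eqref{e:m} holds with $\gamma=0$ and $m=2|B_1|^{-1}B$.
\end{proof}

At $\beta=1$, the proviso in the last sentence of Theorem \ref{t:main} cannot be dropped.

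\begin{prop}\label{p:unbounded}
Let $n=2$ and $b=(x_1,-x_2)$. There is a regular divergence-free $u_0$ for which \eqref{e:system} has no bounded weak solution.
\end{prop}

\begin{proof}
We identify vectors with complex numbers $z=|z|e^{i\vartheta}$. Then $b\cdot\nabla=\bar z\partial_z+z\partial_{\bar z}$, while $\nabla q=2\partial_{\bar z}q$ and $\nabla^\perp q=2i\partial_{\bar z}q$ for real $q$. Let $u_0=\nabla^\perp\psi$, where $\psi$ is smooth and equals $|z|\sin3\vartheta$ for $|z|\ge1$. In that region $u_0=-e^{4i\vartheta}-2e^{-2i\vartheta}$. Suppose that $u$ is a bounded weak solution.

Take $\chi\in C^\infty_c(1,2)$ with integral one, and let $\chi_L(x)=\chi(L^{-1}\log|x|)$. If $\varphi$ is smooth away from the origin and homogeneous of degree $-2$, then $I[\varphi](t)=L^{-1}\int\chi_L\,u\cdot\varphi\dd x$ is bounded uniformly in $L\ge1$ and $t$. Let $q$ be real, smooth away from the origin, and homogeneous of degree $-1$. Testing $\dv u=0$ with $q\chi_L$, and \eqref{e:weak} with $\nabla^\perp(q\chi_L)$, gives
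\[
I[\nabla q](t)=O(L^{-1}),\qquad I[\nabla^\perp q](t)-I[\nabla^\perp q](0)=\int_0^tI[b\cdot\nabla\nabla^\perp q]\dd s+O(L^{-1}).
\]
The field $\bar z^{-2}=-\nabla\operatorname{Re}z^{-1}=\nabla^\perp\operatorname{Im}z^{-1}$ is of both types. Hence $\int_0^tI[\varphi]\dd s=O(L^{-1})$ for $\varphi=b\cdot\nabla\bar z^{-2}=-2z\bar z^{-3}$. On the other hand $\varphi=\nabla q_1+\nabla^\perp q_2$ with $q_1+iq_2=z/(2\bar z^2)$, so that $I[\varphi](s)=I[\varphi](0)+O(s)+O(L^{-1})$. Since $u_0\cdot\varphi=(2+4\cos6\vartheta)|z|^{-2}$ for $|z|\ge1$, we have $I[\varphi](0)=4\pi$. Letting $L\to\infty$ we obtain $4\pi t=O(t^2)$, which is false for small $t$.
\end{proof}

\end{document}
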